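\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cf}{\mathbf{c}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Dp}{\mathcal{D}'}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Resonances and Scattering Poles in Rank One\\ by Green's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hansen, Hilgert and Parthasarathy which compares resonances and scattering poles on a Riemannian symmetric space of rank one.
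The boundary value of an eigenfunction is written as one absolutely convergent integral, taken from Green's formula.
This integral continues the scattering matrix and the Knapp--Stein intertwiner at the same time.
The isomorphism between the ranges of the residues then follows from a count of dimensions.
Neither Helgason's conjecture nor highest weight theory is used.
\end{abstract}

\section{Introduction}

Resonances are poles of the continued resolvent, and scattering poles are poles of the operator which sends incoming to outgoing data.
The two were compared by Guillop\'e and Zworski \cite{GuZw} on surfaces with hyperbolic ends, and by Borthwick and Perry \cite{BP} and Guillarmou \cite{Gu} on asymptotically hyperbolic manifolds.
For the noncompact Riemannian symmetric spaces $X=G/K$ of rank one, the comparison is due to Hansen, Hilgert and Parthasarathy \cite[Theorem~7.1]{HHP}.
In one half-plane the two sets of poles coincide, and a boundary value map identifies the ranges of the residues.
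In the other half-plane the scattering poles come from the standard intertwiner.
Delarue and Hilgert \cite{DH} build on this theorem in their work on convex cocompact quotients.
The purpose of this note is to prove it more simply.

The argument of \cite{HHP}, which is the only one we know of, has several substantial ingredients.
Boundary values are constructed after \=Oshima \cite{Osh} by extending distributions across the boundary, with holomorphic control in Sobolev spaces.
They are shown to be $G$-equivariant, and Helgason's conjecture for distributions is deduced.
Three further results are quoted: the identification of the scattering matrix with an intertwiner \cite{KKMOOT}, the meromorphic continuation of that intertwiner \cite{KS,Kn}, and the finite rank of the resolvent residues \cite{MWi,HP}, which rests on highest weight theory.

We replace all of this by two observations.
The first is that the transpose of the boundary value map is explicit.
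To pair the boundary value of an eigenfunction $u$ with a test function $f$, solve the eigenequation to finite order at infinity with leading coefficient $f$, and integrate $u$ against the error.
The dependence on the spectral parameter, including the position and the order of the poles, can be read off from this integral.
The second observation is that, at a resonance, the Poisson kernel is a polynomial in suitable coordinates.
The range of the resolvent residue lies in the range of the Poisson transform, and it is mapped onto the range of the transposed Poisson transform.
A finite rank operator and its transpose have the same rank, so nothing can be lost in either step.
From the literature we need only classical formulae for coordinates on $X$ and for the spherical function. They are stated where they are used.

The tools themselves are not new.
Formal solutions and Green's formula are used in the same spirit by Graham and Zworski \cite[\S3]{GrZw} on asymptotically hyperbolic manifolds, where they are combined with the Mazzeo--Melrose resolvent.
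Expansions of eigenfunctions with distributional coefficients go back to van den Ban and Schlichtkrull \cite{BS}.
The substitution in Lemma~\ref{lem-limit} is the classical one of Harish-Chandra, Helgason and Langlands; see \cite[Ch.~VII]{Kn}.
The resolvent kernel is that of Miatello and Wallach \cite{MWa}, and the resonances were determined in \cite{MWi,HP}; we include the short derivations.
Our contribution is to base the whole proof on formula \eqref{eq-bv} and the count \eqref{eq-count}.

Section~\ref{sec-poisson} fixes notation and computes two limits of Poisson transforms.
Sections~\ref{sec-resolvent} and~\ref{sec-resonances} treat the resolvent and its poles.
Boundary values are introduced in Section~\ref{sec-bv}.
The main result, Theorem~\ref{thm-main}, is stated and proved in Section~\ref{sec-scatt}.
Appendix~\ref{app} checks that our boundary values are the ones used in \cite{HHP}.

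\section{Poisson Transformation}
\label{sec-poisson}

Let $G=KAN$ be a connected semisimple Lie group of real rank one with finite centre.
Put $X=G/K$, $o=eK$ and $B=K/M$, where $M$ is the centralizer of $A$ in $K$.
The positive roots are $\alpha$ and possibly $2\alpha$, with multiplicities $m_\alpha$ and $m_{2\alpha}$.
If $m_{2\alpha}>0$, then $m_\alpha$ is even and $m_{2\alpha}$ is odd.
We write $A=\{a_t\}$ with $\alpha(\log a_t)=t$, and identify $\lambda\in\C$ with $\lambda\alpha$, so that $\rho=m_\alpha/2+m_{2\alpha}$.
The Iwasawa projections are defined by $g\in\kappa(g)a_{H(g)}N$.
Throughout, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

We scale the metric so that $d(o,a_t\cdot o)=|t|$. Compared with \cite{HHP}, this multiplies the resolvent by a constant.
In polar coordinates $x=ka_t\cdot o\equiv(b,t)$, $b=kM$, the invariant measure and the positive Laplacian are
\begin{gather}
\dd x=J(t)\dd t\dd b,\qquad J(t)=(2\sinh t)^{m_\alpha}(2\sinh 2t)^{m_{2\alpha}},\notag\\
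L=-\partial_t^2-\frac{J'}{J}\,\partial_t+\frac{\Omega_1}{\sinh^2t}+\frac{\Omega_2}{\sinh^22t}.\label{eq-polar}
\end{gather}
Here $\mathrm{d}b$ has mass one, and $\Omega_1,\Omega_2$ are $K$-invariant differential operators on $B$ of order at most two.
Indeed, on the sphere of radius $t$ the directions belonging to the root $j\alpha$ are stretched by $\sinh jt$.
We set
\[ D_\lambda=L-\rho^2+\lambda^2. \]

Let $\bar N$ be the nilpotent group opposite to $N$; it has step at most two.
For suitably scaled Euclidean norms on the root spaces, and a suitable Haar measure, one has
\begin{gather}
e^{2H(\exp(Y+Z))}=(1+|Y|^2)^2+|Z|^2,\qquad Y\in\mathfrak g_{-\alpha},\ Z\in\mathfrak g_{-2\alpha},\label{eq-H}\\
\int_Bf(b)\dd b=\int_{\bar N}f(\kappa(\bar n)M)\,e^{-2\rho H(\bar n)}\dd\bar n;\label{eq-KN}
\end{gather}
see \cite[Ch.~IX, Theorem~3.8]{DS} and \cite[Ch.~I, \S5]{GGA}.
The set $\kappa(\bar N)M$ is dense in $B$.
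For $\RE\lambda>0$ the integral $\cf(\lambda)=\int_{\bar N}e^{-(\rho+\lambda)H(\bar n)}\dd\bar n$ converges absolutely, and by \cite[Ch.~IV, \S6]{GGA}
\begin{equation}
\label{eq-c}
\cf(\lambda)=c_0\,\frac{2^{-\lambda}\,\Gamma(\lambda)}{\Gamma\big(\frac12(\lambda+\frac{m_\alpha}2+1)\big)\,\Gamma\big(\frac12(\lambda+\rho)\big)},\qquad c_0>0.
\end{equation}
In $\RE\lambda>-\frac12$ this function has no zero, and its only pole is a simple one at the origin.

Extend $f\in C^\infty(B)$ to $G$ by $f_\lambda(ka_sn)=e^{(\lambda-\rho)s}f(kM)$, and let $A(g\cdot o,kM)=-H(g^{-1}k)$.
The Poisson transform of $f$ is
\[
P_\lambda f(x)=\int_Kf_\lambda(gk)\dd k=\int_BP_\lambda(x,b)f(b)\dd b,\qquad P_\lambda(x,b)=e^{(\rho+\lambda)A(x,b)},
\]
where $x=g\cdot o$. It solves $D_\lambda u=0$.
The spherical function $\phi_\lambda=P_\lambda1$ is regarded as a function of $t$. It is entire and even in $\lambda$, and $\phi_\lambda(0)=1$.
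The left translate of $1_\lambda$ by $g'$ restricts on $K$ to $P_{-\lambda}(g'\cdot o,\cdot)$. Hence
\begin{equation}
\label{eq-product}
\phi_\lambda(d(\cdot,x'))=P_\lambda\big(P_{-\lambda}(x',\cdot)\big),\qquad x'\in X.
\end{equation}
Writing $g^{-1}k$ in Iwasawa form, and using $a_{-t}na_t\to e$ for $n\in N$, we find
\begin{equation}
\label{eq-busemann}
A(x,b)=\lim_{t\to\infty}\big(t-d(x,(b,t))\big),\qquad\text{so}\quad|A(x,b)|\le d(o,x).
\end{equation}

Let $w\in K$ represent the nontrivial Weyl group element. The standard intertwiner
\[ \T_\lambda f(kM)=\int_{\bar N}f_\lambda(kw\bar n)\dd\bar n \]
converges absolutely and is holomorphic for $\RE\lambda<0$. There it satisfies $\T_\lambda1=\cf(-\lambda)$.

\begin{lemma}
\label{lem-limit}
Let $\RE\lambda\le-\rho$, $f\in C^\infty(B)$ and $x'\in X$. As $t\to\infty$, the following limits hold pointwise and boundedly on $B$:
\begin{align}
e^{(\rho+\lambda)t}\,P_\lambda f(b,t)&\to\T_\lambda f(b),\label{eq-limT}\\
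e^{(\rho+\lambda)t}\,\phi_\lambda\big(d((b,t),x')\big)&\to\cf(-\lambda)P_\lambda(x',b).\label{eq-limP}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{eq-KN} to $P_\lambda f(ka_t\cdot o)=\int_Kf_\lambda(ka_twk')\dd k'$ and use $a_tw=wa_{-t}$. This gives
\begin{align*}
P_\lambda f(ka_t\cdot o)&=\int_{\bar N}e^{-(\rho+\lambda)H(\bar n)}f_\lambda(kwa_{-t}\bar n)\dd\bar n\\
&=e^{-(\rho+\lambda)t}\int_{\bar N}e^{-(\rho+\lambda)H(a_t\bar na_{-t})}f_\lambda(kw\bar n)\dd\bar n.
\end{align*}
In the second step we substituted $a_t\bar na_{-t}$ for $\bar n$, with Jacobian $e^{-2\rho t}$.
By \eqref{eq-H}, $H(a_t\bar na_{-t})$ decreases from $H(\bar n)$ to $0$ as $t$ runs from $0$ to $\infty$.
The last integrand is therefore dominated by the integrable function $\|f\|_\infty e^{-2\rho H(\bar n)}$, and \eqref{eq-limT} follows.
For $f=1$ it says that $e^{(\rho+\lambda)t}\phi_\lambda(t)\to\cf(-\lambda)$. Together with \eqref{eq-busemann} this gives \eqref{eq-limP}.
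\end{proof}

\section{Resolvent}
\label{sec-resolvent}

From now on $\lambda=i\zeta$. The resolvent $R_\zeta=(L-\rho^2-\zeta^2)^{-1}=D_\lambda^{-1}$ is holomorphic on $L^2(X)$ for $\IM\zeta<0$, that is, for $\RE\lambda>0$.
We continue it as an operator from $C_c^\infty(X)$ to $\Dp(X)$.

The radial equation $D_\lambda q=0$ is hypergeometric. For $\lambda\notin-\N$ and $t>0$ it has the solution
\[
Q_\lambda(t)=(2\cosh t)^{-\rho-\lambda}\,{}_2F_1\big(\tfrac12(\lambda+\rho),\tfrac12(\lambda+\tfrac{m_\alpha}2+1);1+\lambda;\cosh^{-2}t\big),
\]
which is holomorphic in $\lambda$. The connection formula, see \cite[\S2]{Ko}, is
\begin{equation}
\label{eq-HC}
\phi_\lambda=\cf(\lambda)Q_{-\lambda}+\cf(-\lambda)Q_\lambda,\qquad\lambda\notin\Z.
\end{equation}
Let $\Phi_\lambda$ denote the operator on $X$ with kernel $\phi_\lambda(d(x,x'))$.

\begin{proposition}
\label{prop-resolvent}
The resolvent continues holomorphically to $\RE\lambda>-\frac12$ and meromorphically to $\C$, and
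\begin{equation}
\label{eq-jump}
R_\zeta=R_{-\zeta}+\frac{\Phi_\lambda}{2\lambda\cf(\lambda)\cf(-\lambda)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\RE\lambda>-\frac12$. The Wronskian $J(\phi_\lambda'Q_\lambda-\phi_\lambda Q_\lambda')$ does not depend on $t$.
Using \eqref{eq-HC} and letting $t\to\infty$, we see that it equals $2\lambda\cf(\lambda)$; for integral $\lambda$ this follows by continuity.
So $(Q_\lambda/\phi_\lambda)'=-2\lambda\cf(\lambda)/(J\phi_\lambda^2)$ for small $t$.
It follows that $JQ_\lambda\to0$ and $JQ_\lambda'\to-2\lambda\cf(\lambda)$ as $t\to0$, locally uniformly in $\lambda$.
Green's formula now gives $D_\lambda Q_\lambda=2\lambda\cf(\lambda)\delta_o$.
For $\RE\lambda>\rho$ the function $Q_\lambda$ is integrable on $X$, so convolution by it is bounded on $L^2(X)$.
Hence $R_\zeta$ has the kernel
\[ \frac{Q_\lambda(d(x,x'))}{2\lambda\cf(\lambda)}. \]
This kernel is locally integrable and holomorphic in all of $\RE\lambda>-\frac12$.
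Dividing \eqref{eq-HC} by $2\lambda\cf(\lambda)\cf(-\lambda)$ gives \eqref{eq-jump} in the strip $|\RE\lambda|<\frac12$.
The right-hand side of \eqref{eq-jump} is meromorphic in $\RE\lambda<0$ and provides the continuation.
\end{proof}

\section{Resonances}
\label{sec-resonances}

The poles of $R_\zeta$ are the resonances. To locate them we read off the zeros of $\cf$ from \eqref{eq-c}.
If $m_{2\alpha}=0$, then $\cf(\lambda)$ is a constant multiple of $\Gamma(\lambda)/\Gamma(\lambda+\rho)$.
If $m_{2\alpha}>0$, then the poles of the first factor in the denominator are negative integers and are cancelled by $\Gamma(\lambda)$, so the zeros are the poles of the second factor.
In both cases every zero of $\cf$ is simple and has the form
\begin{equation}
\label{eq-zeros}
\lambda=-\rho-m,\qquad m\in\N_0,\quad m\text{ even if }m_{2\alpha}>0.
\end{equation}

\begin{proposition}
\label{prop-resonances}
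A point $\zeta$ is a resonance if and only if $\cf(\lambda)=0$. In that case the pole is simple, and $\Res R_\zeta$ is a nonzero multiple of $\Phi_\lambda$.
\end{proposition}

\begin{proof}
In $\RE\lambda\ge0$ there are neither resonances nor zeros of $\cf$.
In $\RE\lambda<0$ use \eqref{eq-jump}. There $R_{-\zeta}$, $\Phi_\lambda$ and $\lambda\cf(-\lambda)$ are holomorphic, and the last two never vanish.
\end{proof}

\begin{lemma}
\label{lem-finite}
If $\cf(\lambda)=0$, then $W_\lambda=\operatorname{span}\{P_\lambda(x,\cdot)\mid x\in X\}\subset C^\infty(B)$ has finite dimension.
\end{lemma}

\begin{proof}
Take $m$ as in \eqref{eq-zeros}. By \eqref{eq-H}, $e^{mH(\bar n)}$ is a polynomial of degree $2m$ in $\log\bar n$.
Write $x=g\cdot o$ with $g=\bar n_0a_s\in\bar NA$.
Since $H(g^{-1}\bar n)=H(g^{-1}\kappa(\bar n))+H(\bar n)$, we have
\[
e^{mH(\bar n)}P_\lambda(x,\kappa(\bar n)M)=e^{mH(g^{-1}\bar n)}=e^{-ms}\,e^{mH(a_{-s}\bar n_0^{-1}\bar na_s)}.
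\]
The map $\bar n\mapsto a_{-s}\bar n_0^{-1}\bar na_s$ is affine in exponential coordinates, because $\bar N$ has step at most two.
So the right-hand side is again a polynomial of degree at most $2m$.
As $\kappa(\bar N)M$ is dense in $B$, this embeds $W_\lambda$ into the space of such polynomials.
\end{proof}

\section{Boundary Values}
\label{sec-bv}

Put $y=e^{-t}$ and $\theta=y\partial_y$. Then \eqref{eq-polar} takes the form
\begin{equation}
\label{eq-fuchs}
D_\lambda=\lambda^2-(\theta-\rho)^2+y^2E,
\end{equation}
where $E$ is a combination of $\theta,\Omega_1,\Omega_2$ whose coefficients are even analytic functions of $y\in\,]-1,1[$.
Thus $D_\lambda$ maps $y^{\rho+\lambda+2j}h(b)$ to $-4j(j+\lambda)y^{\rho+\lambda+2j}h(b)$ plus terms of higher order in $y^2$.

Given $f\in C^\infty(B)$ and $\lambda\notin-\N$, we can therefore determine $f_0=f,f_1,f_2,\dots$ recursively so that, for every $\ell\in\N$,
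\begin{equation}
\label{eq-formal}
v_\ell=y^{\rho+\lambda}\sum_{j<\ell}y^{2j}f_j\qquad\text{satisfies}\qquad D_\lambda v_\ell=y^{\rho+\lambda+2\ell}r_\ell,
\end{equation}
with $r_\ell$ smooth on $B\times\,]-1,1[$.
The $j$th step divides by $4j(j+\lambda)$ and is otherwise polynomial in $\lambda$.
Consequently $f_0,\dots,f_{\ell-1}$ and $r_\ell$ become polynomial in $\lambda$ after multiplication by $(\lambda+1)\cdots(\lambda+\ell-1)$.
They depend linearly on $f$, through its derivatives of order at most $2\ell$.

Fix $\chi\in C^\infty(\R)$ with $\chi(t)=0$ for $t\le1$ and $\chi(t)=1$ for $t\ge2$.
Let $\lambda\notin-\N_0$, and let $u$ be a solution of $D_\lambda u=0$ on $X$ which has moderate growth, say $u=O(e^{\sigma t})$.
We define its boundary value $\beta_{\rho-\lambda}u\in\Dp(B)$ by
\begin{equation}
\label{eq-bv}
\langle\beta_{\rho-\lambda}u,f\rangle=\frac1{2\lambda}\int_Xu\,D_\lambda(\chi v_\ell)\dd x,\qquad2\ell>\sigma+\rho-\RE\lambda.
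\end{equation}
The integral converges absolutely by \eqref{eq-formal}, since $J\sim e^{2\rho t}$.
Appendix~\ref{app} shows that this is the boundary value of \cite{Osh,HHP}.

\begin{lemma}
\label{lem-bv}
The integral in \eqref{eq-bv} does not depend on $\ell$.
If $y^{\lambda-\rho}u$ converges pointwise and boundedly to a function $u_0$ on $B$ as $y\to0$, then $\beta_{\rho-\lambda}u=u_0$.
\end{lemma}

\begin{proof}
We have $\int_Xu\,D_\lambda\psi\dd x=0$ for $\psi\in C_c^\infty(X)$.
So we may replace $\chi$ by $\chi_s=\chi(\cdot-s)$ and let $s\to\infty$.
The function $D_\lambda(\chi_s(v_{\ell+1}-v_\ell))$ is supported in $t\ge s$ and is $O(y^{\rho+\RE\lambda+2\ell})$ uniformly in $s$.
Its integral against $u$ tends to zero, which proves the first claim.
For the second, write $v=v_\ell$ and
\[ D_\lambda(\chi_sv)=\chi_sD_\lambda v-\chi_s''v-\chi_s'\big(2\partial_tv+(J'/J)v\big). \]
The contribution of the first term tends to zero. The other terms are supported in $s+1\le t\le s+2$.
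As $t\to\infty$ we have $J'/J\to2\rho$, and boundedly $Juv\to u_0f$ and $Ju\,\partial_tv\to-(\rho+\lambda)u_0f$.
Hence the integral in \eqref{eq-bv} equals
\[ \int_\R(-\chi''+2\lambda\chi')\dd t\int_Bu_0f\dd b=2\lambda\int_Bu_0f\dd b.\qedhere \]
\end{proof}

Because $D_\lambda=D_{-\lambda}$, the same $u$ has a boundary value $\beta_{\rho+\lambda}u$ whenever $\lambda\notin\N_0$.

\begin{proposition}
\label{prop-T}
The family $\beta_{\rho+\lambda}P_\lambda\colon C^\infty(B)\to\Dp(B)$ is meromorphic on $\C$. Its poles are simple and belong to $\N_0$.
It equals $\T_\lambda$ for $\RE\lambda<0$, and so it is the meromorphic continuation of $\T_\lambda$.
\end{proposition}

\begin{proof}
Let $h\in C^\infty(B)$. By \eqref{eq-busemann}, $|P_\lambda h|\le\|h\|_\infty e^{(\rho+|\lambda|)t}$.
So, for $\lambda$ in a given disc, one $\ell$ serves in \eqref{eq-bv}, which we apply to $u=P_\lambda h$ with $-\lambda$ in place of $\lambda$.
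By dominated convergence,
\[ \lambda(\lambda-1)\cdots(\lambda-\ell+1)\,\langle\beta_{\rho+\lambda}P_\lambda h,f\rangle \]
is holomorphic in the disc and bounded by $C\|h\|_\infty\|f\|_{C^{2\ell}}$. This proves the first two assertions.
For $\RE\lambda\le-\rho$, \eqref{eq-limT} and Lemma~\ref{lem-bv} give $\beta_{\rho+\lambda}P_\lambda=\T_\lambda$.
Both sides are holomorphic in $\RE\lambda<0$, so they agree there.
\end{proof}

\begin{remark}
The choice of function spaces is immaterial.
The operators $\beta_{\rho+\lambda}P_\lambda$ commute with $K$, hence with its Casimir operator, which is elliptic on $B$.
The bound in the proof therefore makes them a meromorphic family on $C^\infty(B)$ and on $\Dp(B)$, with the same poles.
A residue of finite rank has the same range on both spaces, because $C^\infty(B)$ is dense in $\Dp(B)$.
\end{remark}

\section{Scattering Poles}
\label{sec-scatt}

As in \cite[\S7]{HHP}, the scattering matrix is $S_\zeta=\cf(\lambda)^{-1}\beta_{\rho+\lambda}P_\lambda$, $\lambda=i\zeta$, and the scattering poles are the poles of the functions $S_\zeta f$, $f\in C^\infty(B)$.
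Proposition~\ref{prop-T} shows that $S_\zeta$ is meromorphic on $\C$, and that
\begin{equation}
\label{eq-ST}
S_\zeta=\cf(\lambda)^{-1}\T_\lambda.
\end{equation}
Residues are taken with respect to $\zeta$.

\begin{theorem}[{\cite[Theorem~7.1]{HHP}}]
\label{thm-main}
Let $X$ be a noncompact Riemannian symmetric space of rank one.
\begin{enumerate}
\item[\textup{(a)}] Every scattering pole is simple and lies in $i\R\setminus\{0\}$.
\item[\textup{(b)}] The set of scattering poles with $\IM\zeta>0$ equals the set of resonances.
\item[\textup{(c)}] If $\zeta$ is a resonance, then $\beta_{\rho+i\zeta}$ restricts to an isomorphism from the range of $\Res R_\zeta$ onto the range of $\Res S_\zeta$. The two ranks are finite and equal.
\item[\textup{(d)}] The other scattering poles are exactly the poles $\zeta\neq0$ of $\T_{i\zeta}$. They lie in $-i\N\subset(2i)^{-1}\N$, and at each of them $\Res S_\zeta$ is a nonzero multiple of $\Res\T_{i\zeta}$.
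\end{enumerate}
\end{theorem}

The origin has to be left out in (d): it is a pole of $\T_\lambda1=\cf(-\lambda)$, but by (a) it is not a scattering pole.

\begin{proof}
We combine \eqref{eq-ST} with Proposition~\ref{prop-T}.
In $\RE\lambda\ge0$ the function $1/\cf$ is holomorphic and vanishes only at the origin, where it removes the simple pole of $\T_\lambda$.
At all other points of this half-plane, $S_\zeta$ and $\T_\lambda$ have the same poles. These are simple and lie at points $\lambda\in\N$, and $\Res S_\zeta=\cf(\lambda)^{-1}\Res\T_{i\zeta}$.

In $\RE\lambda<0$ the operator $\T_\lambda$ is holomorphic, and it is nonzero because $\T_\lambda1=\cf(-\lambda)\ne0$.
So the poles of $S_\zeta$ there are exactly the zeros of $\cf$.
By \eqref{eq-zeros} they are simple and have $\lambda$ real, and by Proposition~\ref{prop-resonances} they are the resonances.
This proves (a), (b) and (d).

Now let $\zeta$ be a resonance, so that $\cf(\lambda)=0$ and $\lambda\le-\rho$. Put
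\[
\beta=\beta_{\rho+\lambda},\qquad U=P_\lambda C^\infty(B),\qquad V=\operatorname{span}\{\phi_\lambda(d(\cdot,x'))\mid x'\in X\}.
\]
The kernel of $P_\lambda$ is the annihilator of $W_\lambda$. Hence $\dim U=\dim W_\lambda$, which is finite by Lemma~\ref{lem-finite}.
By \eqref{eq-product}, $V\subset U$.
By \eqref{eq-limP} and Lemma~\ref{lem-bv},
\[ \beta\,\phi_\lambda(d(\cdot,x'))=\cf(-\lambda)P_\lambda(x',\cdot), \]
so that $\beta V=W_\lambda$. Thus
\begin{equation}
\label{eq-count}
\dim W_\lambda=\dim\beta V\le\dim V\le\dim U=\dim W_\lambda<\infty.
\end{equation}
Equality holds throughout. Therefore $\beta$ is injective on $V$, and $V=U$.

Being finite-dimensional, $V$ contains the range of $\Phi_\lambda$, and it equals this range, as one sees by letting test functions tend to $\delta_{x'}$.
By Proposition~\ref{prop-resonances}, $V$ is the range of $\Res R_\zeta$.
The range of $\Res S_\zeta=(i\cf'(\lambda))^{-1}\beta P_\lambda$ is $\beta U=\beta V$. This proves (c).
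\end{proof}

\appendix
\section{Comparison with \=Oshima's Boundary Values}
\label{app}

By \eqref{eq-fuchs}, the operator $\tilde D=y^{\lambda-\rho-1}D_\lambda\,y^{\rho-\lambda}$ has smooth coefficients on $B\times\,]-1,1[$.
For $-2\lambda\notin\N_0$, the boundary value of $u$ is defined in \cite[Appendix~A]{HHP}, following \cite{Osh}, as the distribution $\omega$ on $B$ for which
\begin{equation}
\label{eq-oshima}
\tilde D\tilde u=2\lambda\,\omega\otimes\delta(y).
\end{equation}
Here $\tilde u$ is a distribution which extends $y^{\lambda-\rho}u$ and is supported in $y\ge0$.
We show that \eqref{eq-oshima} forces $\omega$ to be given by \eqref{eq-bv}.

Let $f\in C^\infty(B)$, and put $F=y^{\rho-\lambda}J\chi v_\ell$ for $y>0$.
Since $y^{2\rho}J=(1-y^2)^{m_\alpha}(1-y^4)^{m_{2\alpha}}$, the even extension of $F$ belongs to $C_c^\infty(B\times\,]-1,1[)$, and $F|_{y=0}=f$.
The operator $D_\lambda$ is its own transpose for $\mathrm{d}x=Jy^{-1}\dd y\dd b$.
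Hence the transpose of $\tilde D$ for $\mathrm{d}y\dd b$ satisfies
\[ \psi:=\tilde D^{\,t}F=y^{\rho-\lambda-1}J\,D_\lambda(\chi v_\ell)\qquad\text{in }y>0. \]
By \eqref{eq-formal}, $\psi$ vanishes to order $2\ell-1$ at $y=0$.
Let $k$ be the order of $\tilde u$ near $B\times[-e^{-1},e^{-1}]$, and take $\ell$ so large that also $2\ell-1>k$.
Regard $\chi_s$ as a function of $y$ through $t=-\log|y|$. Then $\chi_s\psi\to\psi$ in $C^k$ as $s\to\infty$, and so
\[
2\lambda\langle\omega,f\rangle=\langle\tilde u,\psi\rangle=\lim_{s\to\infty}\langle\tilde u,\chi_s\psi\rangle=\int_Xu\,D_\lambda(\chi v_\ell)\dd x.
\]
This is \eqref{eq-bv}.

\end{document}
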